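\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\title[Absence of singular continuous spectrum]{A short proof of the absence of singular continuous spectrum for discrete Schr\"odinger operators with $O(1/n)$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Liu's theorem that a half-line discrete Schr\"odinger operator with potential $V(n)=O(n^{-1})$ has no singular continuous spectrum. The proof rests on the orthonormality of the Dirichlet solutions and on Wiener's lemma.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Z^+=\{1,2,\dots\}$ and let $H$ be the operator on $\ell^2(\Z^+)$ given by
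\begin{equation*}
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad u(0)=0,
\end{equation*}
with a real potential $V$. A boundary condition $u(0)=hu(1)$, $h\in\R$, only changes $V(1)$, so it is covered as well.

If $V(n)=o(n^{-1})$, the spectrum of $H$ in $(-2,2)$ is purely absolutely continuous, by a theorem of Remling \cite{Remling}. At the rate $O(n^{-1})$, potentials of Wigner--von Neumann type can produce eigenvalues in $(-2,2)$; see \cite{DK} for background. The purpose of this note is to give a simple proof that nothing worse can happen.

\begin{theorem}[Liu \cite{Liu}]\label{main}
If $\limsup_{n\to\infty}n|V(n)|<\infty$, then $\sigma_{\rm sc}(H)=\emptyset$.
\end{theorem}

The first result of this kind is due to Kiselev \cite{Kiselev}, who treated the continuous operator and showed that the rate is optimal there. His method was carried over to orthogonal polynomials on the unit circle by Damanik \cite{Damanik}, and to $H$ by Liu. These proofs have four parts: a theorem that the singular part of the spectral measure is zero-dimensional, a comparison with the spectral measures of truncated potentials, a bound on the number of separated resonant energies, and a covering argument over all scales.

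We need none of these. Instead we compare two estimates for the Pr\"ufer radius $R_N$, with $N$ running through the squares. Locally in $(-2,2)$, the singular part $\mu_{\rm s}$ of the spectral measure and an arbitrary probability measure $\nu$ without atoms satisfy
\begin{equation}\label{two}
\int R_N^2\,d\mu_{\rm s}=O(N^{-1/2}),\qquad \int|\log R_N|\,d\nu=o(\log N).
\end{equation}
By Jensen's inequality, a nonzero singular continuous component cannot obey both. The main new step is Lemma \ref{bessel}, which leads to the first estimate. There, multiplication of the Pr\"ufer variable by an exponential is traded for a shift of its index, after which orthonormality applies.

Several ideas come from earlier work. The Pr\"ufer variables are those of \cite{KLS,KRS}, and estimating them block by block is a standard device; compare \cite{Remling}. Last and Simon \cite{LS} bounded solutions by integrating them against the spectral measure. The first estimate in \eqref{two} is modelled on a classical fact of Szeg\H{o} theory: the reversed orthonormal polynomials on the circle converge in $L^2$ of their measure to a function that vanishes on its singular part \cite[Section 2.4]{Simon}. The second is a soft substitute for the almost orthogonality argument of \cite{KLS}, which is used in \cite{Kiselev,Damanik,Liu}.

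From now on, $B$ is a constant such that
\begin{equation*}
|V(n)|\leq B/n\qquad\text{for all }n\geq1.
\end{equation*}

\section{Preliminaries}

Define real polynomials $u_n=u_n(E)$ by $u_0=0$, $u_1=1$ and
\begin{equation}\label{eigen}
u_{n+1}+u_{n-1}+V(n)u_n=Eu_n,\qquad n\geq 1.
\end{equation}
By induction, $u_n(H)\delta_1=\delta_n$. Hence $\delta_1$ is cyclic, and $u_1,u_2,\dots$ are orthonormal in $L^2(\R,\mu)$, where $\mu$ is the spectral measure of $\delta_1$. We write $\mu_{\rm s}$ and $\mu_{\rm sc}$ for the singular and singular continuous parts of $\mu$. Since $V(n)\to0$, Weyl's theorem gives $\sigma_{\rm ess}(H)=[-2,2]$, so $\mu_{\rm sc}$ is carried by $(-2,2)$.

On $(-2,2)$ we use the variable $k\in(0,1)$ and the notation
\begin{equation*}
E=2\cos\pi k,\qquad z=e^{i\pi k},\qquad s=\sin\pi k.
\end{equation*}
We regard $\mu$ there as a measure in $k$, which does not affect its Lebesgue decomposition. Fix a compact interval $I\subset(0,1)$. Our task is to prove $\mu_{\rm sc}(I)=0$. Below, $k\in I$ and $\|\cdot\|$ is the norm of $L^2(I,\mu)$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $B$ and $I$. In particular, $1/s\leq C$.

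The complex Pr\"ufer variable and the Pr\"ufer radius are
\begin{equation*}
Z_n=u_{n+1}-\bar z u_n,\qquad R_n=|Z_n|.
\end{equation*}
Since $zZ_{n-1}=zu_n-u_{n-1}$ and $z+\bar z=E$, equation \eqref{eigen} gives
\begin{equation}\label{step}
Z_n=zZ_{n-1}-V(n)u_n,\qquad su_n=\operatorname{Im}Z_n=\operatorname{Im}(zZ_{n-1}).
\end{equation}
The function $R_n$ is continuous on $I$. It is also strictly positive, because $u_n$ and $u_{n+1}$ have no common zero. Iterating \eqref{step}, we get
\begin{equation}\label{iter}
Z_{N+j}=z^jZ_N-\sum_{l=1}^{j}z^{j-l}V(N+l)u_{N+l}.
\end{equation}
For finitely many constants $a_n\in\C$ we have $\sum a_nZ_n=\sum a_nu_{n+1}-\bar z\sum a_nu_n$. Orthonormality therefore yields
\begin{equation}\label{orth}
\|u_n\|\leq1,\qquad \|R_n\|\leq 2,\qquad \Big\|\sum a_nZ_n\Big\|\leq2\Big(\sum|a_n|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}[Wiener]\label{wiener}
Let $\nu$ be a probability measure on $I$ without atoms, and let $\hat\nu(j)=\int e^{2\pi ijk}\,d\nu(k)$. Then $\sum_{|j|\leq L}|\hat\nu(j)|=o(L)$ as $L\to\infty$.
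\end{lemma}

\begin{proof}
We have
\begin{equation*}
\frac1{2L+1}\sum_{|j|\leq L}|\hat\nu(j)|^2=\iint\frac1{2L+1}\sum_{|j|\leq L}e^{2\pi ij(k-k')}\,d\nu(k)\,d\nu(k').
\end{equation*}
The integrand has modulus at most $1$ and tends to $0$ off the diagonal, which is a null set for $\nu\times\nu$. So the left side tends to $0$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Technical Lemmas}

The first lemma controls the change of the radius across a block by the Fourier transform of the potential on that block.

\begin{lemma}\label{block}
Let $1\leq L\leq3N$ and $p(k)=\sum_{j=1}^LV(N+j)e^{2\pi ijk}$. Then, on $I$,
\begin{equation*}
\Big|\frac{R_{N+L}}{R_N}-1\Big|\leq C|p|+C\frac{L^2}{N^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\eta=L/N$, so that $\sum_{j=1}^L|V(N+j)|\leq B\eta\leq3B$. By \eqref{step}, $R_n\leq(1+|V(n)|/s)R_{n-1}$, and hence
\begin{equation*}
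s|u_{N+j}|\leq R_{N+j}\leq e^{3B/s}R_N,\qquad 1\leq j\leq L.
\end{equation*}
For these $j$, \eqref{iter} now gives $Z_{N+j}=z^jZ_N+O(\eta R_N)$. Taking imaginary parts,
\begin{equation*}
u_{N+j}=\frac{z^jZ_N-z^{-j}\overline{Z_N}}{2is}+O(\eta R_N).
\end{equation*}
Substitute this in the formula \eqref{iter} for $Z_{N+L}$ and divide by $z^LZ_N$:
\begin{equation*}
\frac{Z_{N+L}}{z^LZ_N}=1+it+\frac{\overline{Z_N}}{Z_N}\,\frac{\bar p}{2is}+O(\eta^2),\qquad t=\frac1{2s}\sum_{j=1}^LV(N+j).
\end{equation*}
Since $t$ is real and $t=O(\eta)$, we have $|1+it|=1+O(\eta^2)$. The lemma follows on taking absolute values.
\end{proof}

The second lemma says that, on trigonometric polynomials of low degree, $R_N^2\,d\mu$ is essentially dominated by Lebesgue measure.

\begin{lemma}\label{bessel}
Let $N,L\geq1$ and $q(k)=\sum_{j=1}^Lc_je^{2\pi ijk}$ with $c_j\in\C$. Then
\begin{equation*}
\|R_Nq\|\leq2\Big(\sum_{j=1}^L|c_j|^2\Big)^{1/2}+\frac{2BL}{N}\sum_{j=1}^L|c_j|.
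\end{equation*}
\end{lemma}

\begin{proof}
Write
\begin{equation*}
Z_Nq=\sum_{j=1}^Lc_jZ_{N+2j}+\sum_{j=1}^Lc_j\big(z^{2j}Z_N-Z_{N+2j}\big).
\end{equation*}
Apply \eqref{orth} to the first sum. In the second, $\|z^{2j}Z_N-Z_{N+2j}\|\leq2jB/N$ by \eqref{iter} and $\|u_n\|\leq1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We cut $\Z^+$ at the squares. For $m\geq1$, set
\begin{equation*}
r_m=R_{m^2},\qquad p_m(k)=\sum_{j=1}^{2m+1}V(m^2+j)e^{2\pi ijk}.
\end{equation*}
The sum $p_m$ has at most $3m$ terms, with coefficients bounded by $B/m^2$. Lemma \ref{block}, with $N=m^2$ and $L=2m+1$, gives
\begin{equation}\label{ratio}
\Big|\frac{r_{m+1}}{r_m}-1\Big|\leq C\big(|p_m|+m^{-2}\big).
\end{equation}
Both estimates in \eqref{two} will be derived from this inequality.

\begin{theorem}\label{decay}
For all $m\geq1$, we have $\int_Ir_m^2\,d\mu_{\rm s}\leq C/m$.
\end{theorem}

\begin{proof}
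By Lemma \ref{bessel},
\begin{equation*}
\|r_mp_m\|\leq\frac{2B\sqrt{3m}}{m^2}+\frac{6B}{m}\cdot\frac{3B}{m}\leq Cm^{-3/2}.
\end{equation*}
Multiplying \eqref{ratio} by $r_m$ and using $\|r_m\|\leq2$, we obtain $\|r_{m+1}-r_m\|\leq Cm^{-3/2}$. Thus $r_m$ has a limit $r$ in $L^2(I,\mu)$, and
\begin{equation}\label{rate}
\|r_m-r\|^2\leq C/m.
\end{equation}

Now fix $q$ in Lemma \ref{bessel} and let $N=m^2\to\infty$. This gives
\begin{equation}\label{ac}
\int_I|q|^2r^2\,d\mu\leq4\int_0^1|q|^2\,dk.
\end{equation}
Multiplication by a power of $e^{2\pi ik}$ does not change $|q|$, so \eqref{ac} holds for all trigonometric polynomials of period $1$. By uniform approximation it holds for all continuous $q$ of period $1$. Letting $q$ decrease to the indicator function of a compact set $K\subset I$, we find $\int_Kr^2\,d\mu\leq4|K|$, where $|K|$ is the Lebesgue measure of $K$. By inner regularity, $r^2\,d\mu$ is absolutely continuous on $I$. Hence $r=0$ almost everywhere on $I$ with respect to $\mu_{\rm s}$, and \eqref{rate} gives
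\begin{equation*}
\int_Ir_m^2\,d\mu_{\rm s}=\int_I|r_m-r|^2\,d\mu_{\rm s}\leq C/m.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{slow}
If $\nu$ is a probability measure on $I$ without atoms, then $\int|\log r_m|\,d\nu=o(\log m)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Expanding the square and using Lemma \ref{wiener}, we get
\begin{equation*}
\int|p_m|^2\,d\nu\leq\frac{B^2}{m^4}\sum_{j,l=1}^{2m+1}|\hat\nu(j-l)|\leq\frac{3B^2}{m^3}\sum_{|j|\leq2m}|\hat\nu(j)|=o(m^{-2}).
\end{equation*}
Therefore $\int|p_m|\,d\nu=o(m^{-1})$. Since $|p_m|\leq3B/m$, there is an $m_0$ such that the right side of \eqref{ratio} is at most $1/2$ on $I$ for all $m\geq m_0$. As $|\log x|\leq2|x-1|$ for $x\geq1/2$, it follows that
\begin{equation*}
\int|\log r_{m+1}-\log r_m|\,d\nu\leq C\int\big(|p_m|+m^{-2}\big)\,d\nu=o(m^{-1}),\qquad m\geq m_0.
\end{equation*}
The function $\log r_{m_0}$ is bounded on $I$, so summing these estimates proves the lemma.
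\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that $\delta=\mu_{\rm sc}(I)>0$. Then $\nu=\delta^{-1}\mu_{\rm sc}|_I$ is a probability measure without atoms, and $\nu\leq\delta^{-1}\mu_{\rm s}$. By Jensen's inequality and Theorem \ref{decay},
\begin{equation*}
2\int\log r_m\,d\nu\leq\log\int r_m^2\,d\nu\leq-\log m+\log\frac C\delta.
\end{equation*}
By Lemma \ref{slow}, the left side is $o(\log m)$, a contradiction. Thus $\mu_{\rm sc}(I)=0$ for every compact interval $I\subset(0,1)$, and so $\mu_{\rm sc}=0$. Since $\delta_1$ is cyclic, $\sigma_{\rm sc}(H)=\emptyset$.
\end{proof}

\end{document}
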